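\documentclass[pra,onecolumn,amssymb,amsmath]{revtex4-1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Dp}{\mathbb{D}_+}

\begin{document}

\title{Remote preparation of arbitrary relativistic field states with a single spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one two-level detector suffices for the remote preparation of an arbitrary state of a Klein-Gordon field, in any number of dimensions. The detector moves along an explicit worldline for an arbitrarily short time, is weakly driven, and is measured once. Only the drive depends on the desired state, and the evolution is controlled to all orders. In two or more space dimensions no fixed finite array of detectors at rest can do the same. For every state and fidelity, preparation at a large distance $L$ in a time $t_0$ can be achieved with probability at least $\exp(-CL^2/t_0)$. The mechanism also strengthens the Reeh-Schlieder theorem: in every Wightman theory, the open region can be replaced by an arbitrarily short arc of a single timelike curve.
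\end{abstract}

\maketitle

\section*{I. Introduction}

The vacuum of a relativistic quantum field is entangled across spacelike separations \cite{Summers,RRS}. One of the tasks that entanglement makes possible is remote state preparation (RSP) \cite{Pati,Lo,Bennett}. An observer measures her own system and, for one particular outcome, knows that a distant system has been left in a state of her choice. The outcome may be rare, but the fidelity conditioned on it must be arbitrarily close to one. For quantum fields this possibility is guaranteed by the Reeh-Schlieder theorem \cite{RS}, according to which polynomials in the fields of any open region generate a dense set of states from the vacuum.

Ber, Kenneth and Reznik \cite{BKR} turned this existence statement into a procedure. They couple spins at rest to a Klein-Gordon field through superoscillatory window functions, and then postselect the spins. In their scheme one spin produces the spherically symmetric one--particle states. A general one--particle state is produced by an array that approximates a continuous distribution of spins, and an $n$--particle state by $n$ arrays postselected in an entangled state. The analysis is at lowest order in the coupling. It leads to the estimate $P\sim\exp(-\omega_cL^2/t_0)$ for the success probability, where $L$ is the distance, $t_0$ the duration and $\omega_c$ a frequency cutoff.

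The scheme was extended to nonrelativistic fields, again with arrays, in Ref.~\cite{BZ}. More recently, Falcone and Conti \cite{FC} approximated coherent states by explicit operators localized in the unbounded causal complement of a bounded region, and Blanco-Romero and Almenares Mendoza \cite{BA} obtained lower bounds on the norm of any approximating operator from modular theory.

Here we show that all the arrays can be replaced by one spin, provided that it is allowed to move. In $d$ space dimensions a suitable worldline is
\begin{equation}\label{worldline}
x_j(t)=\ell\left(1+t^2/b^2\right)^{\alpha_j},\qquad j=1,\dots,d,\qquad |t|<b,
\end{equation}
where $\alpha_j$ is the square root of the $j$th prime, $b>0$ is arbitrary and $\ell/b>0$ is small. The spin starts in the state $|\!\downarrow\rangle$, and one of its components is coupled to the field through a fixed switching function. A classical drive, the only element that depends on the desired state, gives the spin a small amplitude to flip. If it is found flipped, the state has been prepared.

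More precisely, say that a unit vector $\Psi$ is prepared with infidelity $\eta$ if the normalized conditional state $\Phi$ of the field obeys $|\langle\Psi|\Phi\rangle|\ge1-\eta$. We prove the following statements.
\begin{enumerate}
\item[(i)] On any interval of the worldline (\ref{worldline}), however short, one spin prepares every state in Fock space with any infidelity $\eta>0$ and with probability $P>0$. The same holds for a generic smooth worldline and switching function. For $d\ge2$ it fails for every fixed finite array at rest.
\item[(ii)] For a dense set of states, $P$ is bounded below by a power of $\eta$. Moreover, for every $\Psi$ and $\eta$ there are constants $C$ and $L_0$ with the following property. If $L\ge L_0$ and $0<t_0\le L$, then one spin, operating for a time less than $t_0$, prepares the translate of $\Psi$ by a distance $L$ with infidelity $\eta$ and with
\begin{equation}\label{PL}
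P\ge e^{-CL^2/t_0}.
\end{equation}
For this purpose a uniform acceleration $2/L$ is added to the motion.
\item[(iii)] In every Wightman theory, free or interacting, polynomials in the fields restricted to any arc of the worldline (\ref{worldline}) generate a dense set of states from the vacuum. No derivatives transverse to the curve are needed.
\end{enumerate}
Statements (i) and (ii) concern the exact evolution. Thus the distance dependence estimated in Ref.~\cite{BKR} is attained rigorously, for all states, with one spin and one binary measurement.

Section II describes the scheme and bounds its higher orders. Section III explains why the spin has to move and derives the key property of the worldline. Arbitrary states are generated in section IV, the success probability is bounded in section V, and statement (iii) is proved in section VI. Generic worldlines are treated in the appendix.

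\section*{II. Scheme for state preparation with one spin}

Let $\phi$ be a real Klein-Gordon field of mass $m\ge0$, with $m>0$ if $d=1$, and set $\hbar=c=1$. The one--particle space is $\h=L^2(\mathbb R^d)$. The spin has a fixed spatial profile $\rho$, which is a real smooth function with $\int\rho=1$ and arbitrarily small compact support. When centered at $x=(t,\mathbf x)$ it couples to the smeared field
\begin{equation}\label{u}
\phi_\rho(x)=a^\dagger(u_x)+a(u_x),\qquad
u_x(\mathbf k)=\frac{\tilde\rho(\mathbf k)\,e^{i\omega t-i\mathbf k\cdot\mathbf x}}{(2\pi)^{d/2}\sqrt{2\omega}},\qquad \omega=\sqrt{\mathbf k^2+m^2}.
\end{equation}

Since $\omega\ge|\mathbf k|$, the vector $u_z$ extends holomorphically to the tube
\begin{equation}
\mathcal T=\{z\in\mathbb C^{d+1}:\ \im z^0>|\im\mathbf z|\}.
\end{equation}
It is continuous on the closure of $\mathcal T$, where $\|u_z\|\le\|u_0\|$. We call a set of vectors \emph{total} if its linear span is dense. The vectors $u_z$, with $z$ in any nonempty open subset of $\mathcal T$, are total in $\h$. Indeed, if $\langle\chi,u_z\rangle$ vanishes on such a set, it vanishes on the closed tube. At $z=(0,\mathbf x)$ it is the Fourier transform of $\chi^*u_0$, and the entire function $\tilde\rho$ is nonzero almost everywhere, so $\chi=0$.

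The spin follows a worldline $\gamma(t)=(t,\mathbf x(t))$ during the interval $t_i\le t\le t_f$. In the interaction picture the Hamiltonian is
\begin{equation}\label{H}
H(t)=g(t)\,\sigma_z\,\phi_\rho(\gamma(t))+\epsilon(t)\sigma_++\epsilon^*(t)\sigma_-,
\end{equation}
where $g$ is a real switching function and $\epsilon$ is the drive. An energy gap of the spin only multiplies $\epsilon$ by a known phase. The drive is absent from the model of Ref.~\cite{BKR}. That model conserves the product of $\sigma_z$ with the parity of the particle number, so there the flip of a single spin can herald only states of odd particle number.

We use the displacement operators $D(v)=e^{a^\dagger(v)-a(v)}$ and the exponential vectors $E(v)=e^{a^\dagger(v)}|0\rangle$, for $v\in\h$. The latter are total in Fock space and satisfy $\|E(v)\|=e^{\|v\|^2/2}$ and $D(v)|0\rangle=E(v)/\|E(v)\|$. Without the drive the model is exactly solvable (see, e.g., Ref.~\cite{Landulfo}). Up to an overall phase its propagator is
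\begin{equation}\label{v}
U_0(t)=D\!\left(-\tfrac12\sigma_zv(t)\right),\qquad v(t)=2i\int_{t_i}^tg(t')\,u_{\gamma(t')}\,dt'.
\end{equation}
In the frame defined by $U_0$, the drive becomes $\epsilon(t)\sigma_+D(v(t))+\text{h.c.}$ This operator is bounded, with norm $|\epsilon(t)|$, so its Dyson series converges in norm. Only odd orders flip the spin. Starting from $|\!\downarrow,0\rangle$, the outcome $\uparrow$ therefore has probability $P=\|Y\|^2$ and leaves the field in the state $\Phi\propto D(-v(t_f)/2)\,Y$, where
\begin{equation}\label{Y}
\Big\|\,Y+i\int_{t_i}^{t_f}\epsilon(t)\,D(v(t))|0\rangle\,dt\,\Big\|\le\sinh M-M,\qquad M=\int_{t_i}^{t_f}|\epsilon|\,dt.
\end{equation}

This reduces RSP to a linear problem. Given a unit vector $\Psi$ and $0<\delta\le1/4$, suppose that we have a window function $w$ and a number $K\ge1$ such that
\begin{equation}\label{criterion}
\Big\|\int w\,E(v)\,dt-D\!\left(\tfrac12v(t_f)\right)\Psi\Big\|\le\delta,\qquad \int|w|\,\|E(v)\|\,dt\le K.
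\end{equation}
Choose $\epsilon=i\lambda w\|E(v)\|$ with $\lambda=(\delta/K^3)^{1/2}$. Then $M\le\lambda K\le1$, and the right-hand side of Eq.~(\ref{Y}) is at most $M^3/5\le\lambda\delta/5$. By Duhamel's formula, a change of $\epsilon$ changes $Y$ by no more than its $L^1$ norm. Allowing a change of size $\lambda\delta/2$, we may take $\epsilon$ smooth and supported inside the interval. Altogether $Y/\lambda$ lies within $2\delta$ of the unit vector $D(v(t_f)/2)\Psi$, which gives
\begin{equation}\label{result}
|\langle\Psi|\Phi\rangle|\ge\sqrt{1-4\delta^2}\ge1-4\delta^2,\qquad P\ge\lambda^2(1-2\delta)^2\ge\frac{\delta}{4K^3}.
\end{equation}

We call the pair $(\gamma,g)$ \emph{universal} if the vectors $E(v(t))$, $t_i\le t\le t_f$, are total in Fock space. They depend continuously on $t$, so for a universal pair Eq.~(\ref{criterion}) can be satisfied for every $\Psi$ and $\delta$. For a single mode, it is known that states can be synthesized from coherent states lying on a line \cite{JV}, or by means of a driven two-level system \cite{LE}. Here one curve of coherent states has to account for infinitely many modes.

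\section*{III. The necessity of motion}

Consider first $N$ spins at rest, with arbitrary profiles, switching functions and drives, followed by an arbitrary joint measurement. The only modes that enter the Hamiltonian are $e^{i\omega t}u^{(1)},\dots,e^{i\omega t}u^{(N)}$, where $u^{(j)}$ is the vector (\ref{u}) of the $j$th spin at $t=0$. Let $\h_0$ be their closed span over all $t$. On $\h_0$ the operator $\omega$ has spectral multiplicity at most $N$, whereas on $\h$ it has infinite multiplicity when $d\ge2$. Hence $\h_0^\perp\ne\{0\}$. The modes in $\h_0^\perp$ remain in their vacuum, so a particle in such a mode is orthogonal to every state that the array can prepare.

A moving spin escapes this argument, much as a moving point actuator can outperform a fixed one in the control of classical waves \cite{Khapalov}. We shall choose the motion so that no nonzero holomorphic function vanishes on the analytic continuation of the worldline.

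The numbers $1,\alpha_1,\alpha_2,\dots$ are linearly independent over the rationals \cite{Besicovitch}. They also satisfy $\alpha_j>1$, $\alpha_j\to\infty$ and $\alpha_j/j\to0$. For an arbitrary real $g_0\ne0$, define
\begin{equation}\label{XG}
X_j(s)=(1+s^2)^{\alpha_j}\quad(1\le j\le d),\qquad
G(s)=\sum_{j>d}g_j\,(1+s^2)^{\alpha_j},\quad g_j=2^{-j}g_0.
\end{equation}
With principal powers, these functions are holomorphic in the strip $|\im s|<1$, real on the real axis, and continuous on the closed unit disc. The number $\Lambda=\sup_{|s|<1}|\mathbf X'(s)|$ is finite. On the half disc $\Dp=\{|s|<1,\ \im s>0\}$ we therefore have
\begin{equation}\label{ImX}
|\im\mathbf X(s)|\le\Lambda\im s.
\end{equation}

All our worldlines and switching functions will be written in terms of the parameter $s$ as
\begin{equation}\label{family}
\gamma(s)=\gamma_0(s)+(0,\ell\mathbf X(s)),\qquad g\,dt=G(s)\,ds,\qquad 0<\ell<\frac b{4\Lambda}.
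\end{equation}
The worldline (\ref{worldline}) corresponds to $\gamma_0(s)=(bs,\mathbf 0)$. Its speed is below $\ell\Lambda/b$, which can be as small as we like, and by Eq.~(\ref{ImX}) it maps $\Dp$ into $\mathcal T$. Of a general $\gamma_0$ we require only that
\begin{equation}\label{admissible}
\gamma_0\text{ is holomorphic near }s=i,\qquad z_*\equiv\gamma_0(i)\in\mathcal T,\qquad \frac{d\gamma_0^0}{ds}(i)\neq0.
\end{equation}

Put $y=1+s^2$, so that $s(y)=i\sqrt{1-y}$ near $s=i$. By Eq.~(\ref{admissible}), the map
\begin{equation}\label{coords}
(y,\mathbf X)\mapsto z=\gamma_0(s(y))+(0,\ell\mathbf X)
\end{equation}
defines holomorphic coordinates centered at $z_*$, in which $y$ and $\mathbf X$ are independent variables. As $s=ir$ approaches $i$ from below, the worldline approaches $z_*$ along $X_j=y^{\alpha_j}$, with $y>0$. On this curve a Taylor monomial becomes a single power,
\begin{equation}\label{mu}
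y^{n_0}X_1^{n_1}\cdots X_d^{n_d}=y^\mu,\qquad \mu=n_0+n_1\alpha_1+\dots+n_d\alpha_d.
\end{equation}
Let $\Sigma$ be the set of these exponents. Different monomials give different exponents, and only finitely many exponents lie below any bound.

If an absolutely convergent series in powers of $y$ has finitely many exponents below any bound, and vanishes for all small $y>0$, then all its coefficients vanish. Otherwise its lowest nonzero term would dominate as $y\to0$. Applied to Taylor series, this familiar argument gives the following property.
\begin{quote}
(U) A function that is holomorphic near $z_*$, and vanishes at $\gamma(ir)$ for all $r<1$ close to $1$, vanishes identically near $z_*$.
\end{quote}

\section*{IV. Generation of arbitrary states}

We now fix an arbitrary interval $I$ of the parameter $s$ on the worldline (\ref{worldline}). We first treat one--particle states, and then the whole Fock space.

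\subsection*{A. One--particle states}

Suppose that $\chi\in\h$ is orthogonal to $u_{\gamma(s)}$ for all $s\in I$. The function $\langle\chi,u_{\gamma(s)}\rangle$ is holomorphic in $\Dp$ and continuous up to $I$, so by the reflection principle it vanishes in $\Dp$. By (U), $\langle\chi,u_z\rangle$ vanishes near $z_*$, and hence $\chi=0$.

The vectors $u_{\gamma(s)}$, $s\in I$, are thus total in $\h$. With the coupling of Ref.~\cite{BKR}, the state generated at lowest order is the integral of $u_\gamma$ against the window function. Already in that model, therefore, one moving spin replaces the array needed for one--particle states.

\subsection*{B. Many--particle states}

The next statement is formulated with enough generality for later use. Let $\gamma$ be of the form (\ref{family}), with $\gamma_0$ obeying Eq.~(\ref{admissible}), and let $G_0$ be holomorphic near $s=i$. (Except in the appendix, $G_0=0$.)
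\begin{quote}
(V) If $dv/ds=2i\,[G_0(s)+G(s)]\,u_{\gamma(s)}$ along a segment $s=ir$, $r_1<r<1$, then the vectors $E(v(ir))$ on this segment are total in Fock space.
\end{quote}

To prove this, let $\chi$ be orthogonal to these vectors, and put $F(v)=\langle\chi|E(v)\rangle$. The limit $v_*=\lim_{r\to1}v(ir)$ exists, since $dv/ds$ is bounded. Around it we have the expansion
\begin{equation}\label{Taylor}
F(v_*+\xi)=\sum_{p\ge0}\frac1{p!}F_p(\xi,\dots,\xi),\qquad
F_p(\xi_1,\dots,\xi_p)=\langle\chi|a^\dagger(\xi_1)\cdots a^\dagger(\xi_p)|E(v_*)\rangle.
\end{equation}
The forms $F_p$ are symmetric and multilinear. Expanding $E(v_*)$ in particle number and using $(n+p)!\le2^{n+p}n!\,p!$ gives
\begin{equation}\label{Fbound}
|F_p(\xi_1,\dots,\xi_p)|\le\|\chi\|\,e^{\|v_*\|^2}\sqrt{2^pp!}\;\|\xi_1\|\cdots\|\xi_p\|.
\end{equation}
Our aim is to show that every $F_p$ vanishes.

Expand the holomorphic vector function $2i\,s'(y)\,u_z$ in the coordinates (\ref{coords}), and denote by $h_\mu\in\h$ the Taylor coefficient of the monomial (\ref{mu}). The vectors $h_\mu$, $\mu\in\Sigma$, are total in $\h$, because a vector orthogonal to all of them is orthogonal to $u_z$ near $z_*$. Integrating term by term, we find for small $y>0$
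\begin{equation}\label{vseries}
v-v_*=\xi_0(y)+\sum_{j>d}\sum_{\mu\in\Sigma}\frac{g_j\,y^{\alpha_j+\mu+1}}{\alpha_j+\mu+1}\,h_\mu.
\end{equation}
Here $\xi_0$ is the contribution of $G_0$. It is a series with exponents in $\Sigma$ and no constant term. Both series converge absolutely in norm.

Now substitute Eq.~(\ref{vseries}) into Eq.~(\ref{Taylor}). By Eq.~(\ref{Fbound}) the result is an absolutely convergent series in powers of $y$. Its exponents are combinations of $1,\alpha_1,\alpha_2,\dots$ with nonnegative integer coefficients, so finitely many of them lie below any bound. Since $F(v)=0$ on the segment, every coefficient vanishes. The constant term gives $F_0=0$.

For $p\ge1$, choose $\nu\in\Sigma$ and distinct indices $j_1,\dots,j_p>d$, and consider the exponent $\alpha_{j_1}+\dots+\alpha_{j_p}+p+\nu$. By rational independence, it arises only from terms in which each of $j_1,\dots,j_p$ occurs exactly once and no other index $j>d$ occurs. Dividing its coefficient by $g_{j_1}\cdots g_{j_p}$, we obtain
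\begin{equation}\label{coefficient}
\sum_{\mu_1+\dots+\mu_p\le\nu}\frac{A_\nu(\mu_1,\dots,\mu_p)}{(\alpha_{j_1}+\mu_1+1)\cdots(\alpha_{j_p}+\mu_p+1)}=0.
\end{equation}
The sum runs over finitely many $\mu_k\in\Sigma$, and $A_\nu(\mu_1,\dots,\mu_p)$ is the coefficient of $y^{\nu-\mu_1-\dots-\mu_p}$ in
\begin{equation}
\sum_{l\ge0}\frac1{l!}F_{p+l}\big(h_{\mu_1},\dots,h_{\mu_p},\xi_0(y),\dots,\xi_0(y)\big).
\end{equation}
In particular $A_\nu$ does not depend on $j_1,\dots,j_p$, and
\begin{equation}\label{top}
A_\nu(\mu_1,\dots,\mu_p)=F_p(h_{\mu_1},\dots,h_{\mu_p})\qquad\text{if }\ \mu_1+\dots+\mu_p=\nu.
\end{equation}

Regard the left-hand side of Eq.~(\ref{coefficient}) as a rational function of $p$ variables, which take the place of $\alpha_{j_1},\dots,\alpha_{j_p}$. Splitting the indices $j>d$ into $p$ disjoint infinite classes shows that this function vanishes on a product of $p$ infinite sets. It is therefore identically zero. Its iterated residues are the numbers $A_\nu(\mu_1,\dots,\mu_p)$, so these vanish as well.

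Since $\nu$ was arbitrary, Eq.~(\ref{top}) gives $F_p(h_{\mu_1},\dots,h_{\mu_p})=0$ for all $\mu_1,\dots,\mu_p\in\Sigma$. The $h_\mu$ are total and $F_p$ is bounded, so $F_p=0$. Hence $F$ vanishes on all of $\h$, and $\chi=0$. This proves (V).

It remains to return to real times. For the worldline (\ref{worldline}), the function $v$ of Eq.~(\ref{v}) extends to
\begin{equation}\label{vs}
v(s)=2i\int_{s_i}^sG(s')\,u_{\gamma(s')}\,ds',
\end{equation}
where $s_i$ is the initial point of $I$. The integrand is bounded and holomorphic in $\Dp$, so $v$ is holomorphic there and continuous on the closure. If $\langle\chi|E(v(s))\rangle$ vanishes on $I$, it vanishes in $\Dp$ by the reflection principle, and then $\chi=0$ by (V).

The pair $(\gamma,g)$ is thus universal on every interval. Together with Eq.~(\ref{result}), this proves statement (i) for the worldline (\ref{worldline}). Since both the interval and the profile can be made arbitrarily small, the whole operation fits inside any open region around a point of the worldline.

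\section*{V. Success probability and fidelity}

To bound $P$ we need an explicit window function. We construct one first, and then apply it to distant states.

\subsection*{A. A superoscillatory window}

Let $I=[-s_0,s_0]$ with $0<s_0<1$, and let $\gamma$ be any worldline of the form (\ref{family}) that maps $\Dp$ into $\mathcal T$. By Eq.~(\ref{vs}),
\begin{equation}
\|E(v(s))\|\le B\equiv\exp\!\Big(8\,\|u_0\|^2\sup_{|s|\le1}|G|^2\Big)
\end{equation}
on the closure of $\Dp$. This constant depends neither on the worldline nor on $s_0$. Consider a finite combination
\begin{equation}\label{Xi}
\Xi=\sum_kc_k\,E(v(ir_k)),\qquad r_0\le r_k\le1-r_0,\qquad S=\sum_k|c_k|,
\end{equation}
where $r_0>0$. We reproduce it from real times by Carleman's method of quenching functions \cite{Aizenberg}. For $\beta>0$, define
\begin{equation}\label{window}
q(s)=\left(\frac{s-s_0}{s+s_0}\right)^{-i\beta},\qquad
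w(s)=\frac1{2\pi i}\sum_k\frac{c_k\,q(s)}{q(ir_k)\,(s-ir_k)},
\end{equation}
with the principal branch in the upper half plane and its boundary values on the real axis. The window is the restriction of $w$ to $I$.

The modulus of $q$ is $e^{\beta\vartheta(s)}$, where $\vartheta(s)$ is the angle subtended by $I$ at $s$. This angle is $\pi$ on $I$ and $0$ on the rest of the real axis. On the semicircle it obeys
\begin{equation}
\tan\vartheta(e^{i\varphi})=\frac{2s_0\sin\varphi}{1-s_0^2},
\end{equation}
so it is largest there at $s=i$. Since $\vartheta(ir)=2\arctan(s_0/r)$, we have
\begin{equation}
\vartheta(ir_k)-\vartheta(i)=2\arctan\frac{s_0(1-r_k)}{r_k+s_0^2}\ge2\arctan\frac{s_0r_0}2\ge\frac\pi4r_0s_0.
\end{equation}

The function $q\,E(v)$ is bounded, holomorphic in $\Dp$, and continuous up to the boundary except at $\pm s_0$. Cauchy's formula therefore gives $\Xi=\oint_{\partial\Dp}w\,E(v)\,ds$. The contour has length less than $2\pi$ and stays at a distance at least $r_0$ from each point $ir_k$. Estimating separately the part outside $I$ and the part on $I$, we get
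\begin{equation}\label{estimates}
\Big\|\int_Iw\,E(v)\,ds-\Xi\Big\|\le\frac{SB}{r_0}\,e^{-\pi\beta r_0s_0/4},\qquad
\int_I|w|\,\|E(v)\|\,ds\le\frac{SB}{r_0}\,e^{\pi\beta}.
\end{equation}

The same estimates apply with $E(v(s))$ replaced by $e^{i\omega s}$, for any $\omega\ge0$. The Fourier transform of the window thus imitates, on the whole positive frequency axis, a signal emitted at complex times outside its support. This is the superoscillatory mechanism \cite{AAPV,Berry} that was identified in Ref.~\cite{BKR}, here without an upper frequency cutoff.

Now set
\begin{equation}
Q=1+\frac{2SB}{r_0\delta},\qquad e^{\pi\beta}=Q^{4/(r_0s_0)}.
\end{equation}
The first quantity in Eq.~(\ref{estimates}) is then at most $\delta/2$, and the second is at most $K=Q^{5/(r_0s_0)}$. Consequently Eq.~(\ref{result}) yields
\begin{equation}\label{Pbound}
|\langle\Psi|\Phi\rangle|\ge1-4\delta^2,\quad P\ge\frac\delta4\,Q^{-15/(r_0s_0)},\qquad\text{whenever}\quad\big\|\Xi-D\!\left(\tfrac12v(s_0)\right)\Psi\big\|\le\frac\delta2.
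\end{equation}

For the worldline (\ref{worldline}), the unit vectors of the form $\Psi=D(-v(s_0)/2)\,\Xi$ are dense in the unit sphere, by (V). For each of them, and any $\eta\le1/4$, we may take $\delta=\sqrt\eta/2$ in Eq.~(\ref{Pbound}). This gives the power law
\begin{equation}
P\ge c\,\eta^{\kappa},\qquad\kappa=\frac12+\frac{15}{2r_0s_0},
\end{equation}
with $c>0$ independent of $\eta$.

\subsection*{B. Dependence on the distance}

Let $T_L$ denote the translation by $L$ along the $x_1$ axis, acting on $\h$ or on Fock space. To prepare $T_L\Psi$ with $L\ge b$, we use in Eq.~(\ref{family}) the curve $\gamma_0$ defined by
\begin{equation}\label{hyperbola}
t\pm x_1=\frac{L^2s}{b\pm Ls},\qquad x_2=\dots=x_d=0.
\end{equation}
This is the hyperbola $(x_1-L/2)^2-t^2=L^2/4$. For small $s$ it describes a motion through the origin with acceleration $2/L$, directed away from the target. Its other branch passes through $x_1=L$. The choice is suggested by the observation of Unruh and Wald \cite{UW} that the excitation of an accelerated detector creates a particle in the opposite wedge. Continuation to that wedge is also the basis of Ref.~\cite{FC}.

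For $s\in\Dp$ and both signs,
\begin{equation}
\im\frac{L^2s}{b\pm Ls}=\frac{L^2b\,\im s}{|b\pm Ls|^2}\ge\frac b4\im s.
\end{equation}
Together with Eq.~(\ref{ImX}) and $\ell\Lambda<b/4$, this shows that $\gamma$ maps $\Dp$ into $\mathcal T$. The poles at $s=\pm b/L$ are harmless, because the integrand of Eq.~(\ref{vs}) remains bounded. The results of subsection A therefore apply.

Given $0<t_0\le L$, choose
\begin{equation}
s_0=\frac{b\,t_0}{4L^2}.
\end{equation}
On $I$ we have $|Ls|\le b/4$. The derivatives of both expressions in Eq.~(\ref{hyperbola}) are at least $b/4>\ell\Lambda$ there, so $\gamma$ is timelike. Moreover $|t|=bL^2|s|/(b^2-L^2s^2)\le4t_0/15$. The operation thus lasts less than $t_0$, and the spin stays within $t_0/2$ of the fixed point $\ell\mathbf X(0)$.

Now let $L\to\infty$ at fixed $s\in\Dp$. The right-hand side of Eq.~(\ref{hyperbola}) equals $\pm L-bL/(Ls\pm b)$. The curve $\gamma(s)$, translated back by $L$, therefore converges to
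\begin{equation}
\gamma_\infty(s)=\big(-b/s,\ \ell\mathbf X(s)\big).
\end{equation}
In Eq.~(\ref{vs}) we integrate from $-s_0$ to $0$, and then along the imaginary axis. The integrand is bounded and $s_0\le b/(4L)$, so dominated convergence gives
\begin{equation}\label{limits}
T_L^{-1}v(ir)\to v_\infty(ir)\equiv2i\int_0^{ir}G\,u_{\gamma_\infty}\,ds,\qquad v(s_0)\to0.
\end{equation}
Both limits hold in norm, uniformly in $t_0\le L$.

The curve $\gamma_\infty$ is of the form (\ref{family}) and obeys Eq.~(\ref{admissible}). By (V), the vectors $E(v_\infty(ir))$, $0<r<1$, are total. Given $\Psi$ and $\eta$, put $\delta=\min(1/4,\sqrt\eta/2)$ and choose finitely many $c_k$ and $r_k$ such that
\begin{equation}\label{expansion}
\Big\|\sum_kc_k\,E(v_\infty(ir_k))-\Psi\Big\|\le\frac\delta4.
\end{equation}
These numbers, and hence $r_0$, $S$ and $Q$, do not depend on $L$ or $t_0$.

Form the vector $\Xi$ of Eq.~(\ref{Xi}) with the same $c_k$ and $r_k$. By Eq.~(\ref{limits}), $T_L^{-1}\Xi$ tends to the sum in Eq.~(\ref{expansion}). Also
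\begin{equation}
T_L^{-1}D\!\left(\tfrac12v(s_0)\right)T_L\Psi=D\!\left(\tfrac12T_L^{-1}v(s_0)\right)\Psi\to\Psi,
\end{equation}
by the strong continuity of $D$. There is thus an $L_0\ge b$ such that, for all $L\ge L_0$ and $t_0\le L$, the condition in Eq.~(\ref{Pbound}) holds for the target $T_L\Psi$. This state is prepared with infidelity $\eta$ and probability
\begin{equation}\label{final}
P\ge\frac\delta4\exp\!\left(-\frac{60\ln Q}{r_0\,b}\,\frac{L^2}{t_0}\right).
\end{equation}
Since $L^2/t_0\ge L_0$, the prefactor can be absorbed into the exponent. This proves Eq.~(\ref{PL}) and completes statement (ii).

We have not optimized the constant in Eq.~(\ref{final}), and we do not claim that one spin attains the best constant available to a large array. Nor does the scheme remove the sensitivity to noise found in Ref.~\cite{BKR}. The tolerance that we can guarantee for errors in the drive is of order $\lambda\delta$ in the $L^1$ norm, which is exponentially small in $L^2/t_0$.

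\section*{VI. The Reeh-Schlieder theorem on a worldline}

Property (U) makes no reference to a free field. Let $\phi$ now be any Wightman field. We need only that it is a tempered, translation covariant operator-valued distribution, that the spectrum condition holds, and that the vacuum is invariant and cyclic. If the theory has several fields or components, each factor below may be any one of them.

Fields can be restricted to timelike curves \cite{Keyl}. The timelike tube theorem \cite{Borchers,SW} relates the observables along a curve to those of an open region, but in doing so it uses either a neighborhood of the curve or the field together with all its derivatives. The field alone does not in general generate a dense set of states, as the spin at rest in section III shows. We now prove that on the worldline (\ref{worldline}) it does. For every open interval $J\subset(-b,b)$, the vectors
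\begin{equation}\label{polys}
\phi_\gamma(f_1)\cdots\phi_\gamma(f_n)|0\rangle,\qquad \phi_\gamma(f)=\int f(t)\,\phi(\gamma(t))\,dt,
\end{equation}
with $n\ge0$ and $f_k\in C_c^\infty(J)$, are total.

We use two standard facts. First, for every vector $\chi$, the distribution $\langle\chi|\phi(x_1)\cdots\phi(x_n)|0\rangle$ is the boundary value of a function $W(z_1,\dots,z_n)$ holomorphic in the convex domain
\begin{equation}
\mathcal T_n=\{z_1\in\mathcal T,\ \ z_{k+1}-z_k\in\mathcal T\ \ (1\le k<n)\}.
\end{equation}
On bounded sets, $|W|$ is at most a constant times $\|\chi\|$ times an inverse power of the distance to the boundary \cite{PCT}. Second, suppose that a function is holomorphic for small $\im s$ in an open convex cone, and is bounded by an inverse power of $|\im s|$. Then it has a distributional boundary value, and it vanishes if this boundary value vanishes (Ref.~\cite{Hormander}, Theorem 3.1.15).

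Consider $W(\gamma(s_1),\dots,\gamma(s_n))$ on the convex wedge
\begin{equation}\label{wedge}
s_k\in\Dp,\qquad 2\im s_k<\im s_{k+1}<3\im s_k.
\end{equation}
For $z=\gamma(s_{k+1})-\gamma(s_k)$, Eq.~(\ref{ImX}) and $\ell\Lambda<b/4$ give
\begin{equation}
\im z^0-|\im\mathbf z|\ge\frac b4\left(3\im s_{k+1}-5\im s_k\right)\ge\frac b8\im s_{k+1}.
\end{equation}
The wedge is therefore mapped into $\mathcal T_n$, at a distance from the boundary of at least a constant times $|\im s|$. The boundary value on real $s$ exists. It is the restriction of the product of fields to the curve, which defines the vectors (\ref{polys}).

Let $\chi$ be orthogonal to all these vectors. Then $W(\gamma(s_1),\dots,\gamma(s_n))$ vanishes on the wedge (\ref{wedge}). On the imaginary axis $\im\gamma(ir)=(br,\mathbf 0)$, so $W(\gamma(ir_1),\dots,\gamma(ir_n))$ is real analytic on the whole simplex $0<r_1<\dots<r_n<1$. It vanishes on an open part of the simplex, and hence on all of it.

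We now release the arguments from the curve one at a time, starting with the last. Suppose that
\begin{equation}\label{induction}
W\big(\gamma(ir_1),\dots,\gamma(ir_k),z_{k+1},\dots,z_n\big)=0
\end{equation}
whenever the argument lies in $\mathcal T_n$. We have just shown this for $k=n$. Fix $r_1<\dots<r_{k-1}<1$, and fix $z_{k+1},\dots,z_n$ such that $z_{k+1}-z_*$ and the subsequent differences lie in $\mathcal T$, where $z_*=(ib,\mathbf 0)$.

As a function of its $k$th argument, $W$ is then holomorphic near $z_*$, and it vanishes at $\gamma(ir)$ for $r$ close to $1$. By (U) and the identity theorem it vanishes for all allowed $z_k$. The points $(z_k,\dots,z_n)$ obtained in this way form a nonempty open subset of the convex set of all allowed ones. Thus Eq.~(\ref{induction}) holds with $k-1$ in place of $k$.

At $k=0$ we conclude that $W\equiv0$. Since this holds for every $n$, the vector $\chi$ is orthogonal to all polynomials in the field applied to the vacuum, and so $\chi=0$. This proves statement (iii). For the free field, the case $n=1$ of the argument extends section IV\,A to a pointlike spin.

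\section*{VII. Summary}

We have shown that the remote preparation of arbitrary states of a free scalar field requires only one moving spin and one measurement. The procedure is valid beyond perturbation theory, and its success probability is at least $\exp(-CL^2/t_0)$. Superoscillations give the spin access to complex times, and the irrational exponents in its motion and coupling make the states at those times span the whole Fock space. The same worldline gives a Reeh-Schlieder theorem in which the open region is reduced to an arc of a curve.

The detector model assumes a prescribed trajectory and a rigid profile. The theorem of section VI includes interacting fields, but the protocol itself uses the exact solution (\ref{v}), and its extension to interacting fields remains open.

\section*{Appendix: Generic worldlines}

Here we show that universality does not depend on the special form of Eq.~(\ref{XG}). Fix the interval $[t_i,t_f]$, with $t=0$ in its interior. The smooth pairs $(\mathbf x,g)$ with $|\dot{\mathbf x}|<1$ form an open subset of a Fr\'echet space, in the $C^\infty$ topology. We claim that the universal pairs form a dense $G_\delta$ set.

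Let $\{\Psi_n\}$ be a dense sequence in Fock space. Let $\mathcal U_{nk}$ be the set of pairs for which some finite linear combination of the vectors $E(v(t))$ lies at a distance less than $1/k$ from $\Psi_n$. Each $E(v(t))$ depends continuously on $(\mathbf x,g)$, so $\mathcal U_{nk}$ is open. The universal pairs are exactly $\bigcap_{n,k}\mathcal U_{nk}$, and it remains to show that they are dense.

Any pair can be approximated by a polynomial pair $(\bar{\mathbf x},\bar g)$. Choose $b$ so small that $[-b,b]\subset(t_i,t_f)$ and $|d\bar{\mathbf x}/dt|\le c<1$ for all complex $|t|\le b$. Consider
\begin{equation}
\mathbf x(t)=\bar{\mathbf x}(t)+\ell\,\mathbf X(t/b),\qquad g(t)=\bar g(t)+\frac1b\,G(t/b).
\end{equation}
Since $\mathbf X$ and $G$ are real analytic on the real axis, this pair tends to $(\bar{\mathbf x},\bar g)$ in $C^\infty$ as $\ell,g_0\to0$.

The new pair has the form considered in (V), with $\gamma_0(s)=(bs,\bar{\mathbf x}(bs))$ and $G_0(s)=b\,\bar g(bs)$. We have $|\im\bar{\mathbf x}(bs)|\le cb\im s$ on the closure of $\Dp$. Hence Eq.~(\ref{admissible}) holds, and $\gamma$ maps $\Dp$ into $\mathcal T$ once $\ell\Lambda<(1-c)b$. As at the end of section IV\,B, the reflection principle and (V) show that the vectors $E(v(t))$ with $|t|<b$ are total. The pair is therefore universal, which completes the proof of statement (i).

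\begin{thebibliography}{99}

\bibitem{Summers} S. J. Summers and R. Werner, Phys. Lett. A \textbf{110}, 257 (1985).
\bibitem{RRS} B. Reznik, A. Retzker, and J. Silman, Phys. Rev. A \textbf{71}, 042104 (2005).
\bibitem{Pati} A. K. Pati, Phys. Rev. A \textbf{63}, 014302 (2000).
\bibitem{Lo} H.-K. Lo, Phys. Rev. A \textbf{62}, 012313 (2000).
\bibitem{Bennett} C. H. Bennett \emph{et al.}, Phys. Rev. Lett. \textbf{87}, 077902 (2001).
\bibitem{RS} H. Reeh and S. Schlieder, Nuovo Cimento \textbf{22}, 1051 (1961).
\bibitem{BKR} R. Ber, O. Kenneth, and B. Reznik, \emph{Superoscillations underlying remote state preparation for relativistic fields}, arXiv:1405.0063.
\bibitem{BZ} R. Ber and E. Zohar, \emph{Remote state preparation for quantum fields}, arXiv:1501.01407.
\bibitem{FC} R. Falcone and C. Conti, \emph{Reeh-Schlieder approximation for coherent states}, arXiv:2509.09021.
\bibitem{BA} J. Blanco-Romero and F. Almenares Mendoza, \emph{Modular lower bounds on Reeh-Schlieder state preparation}, arXiv:2605.18640.
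\bibitem{Landulfo} A. G. S. Landulfo, Phys. Rev. D \textbf{93}, 104019 (2016).
\bibitem{JV} J. Janszky and A. V. Vinogradov, Phys. Rev. Lett. \textbf{64}, 2771 (1990).
\bibitem{LE} C. K. Law and J. H. Eberly, Phys. Rev. Lett. \textbf{76}, 1055 (1996).
\bibitem{Khapalov} A. Y. Khapalov, \emph{Controllability of the wave equation with moving point control}, Appl. Math. Optim. \textbf{31}, 155 (1995).
\bibitem{Besicovitch} A. S. Besicovitch, J. London Math. Soc. \textbf{15}, 3 (1940).
\bibitem{Aizenberg} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis} (Kluwer, Dordrecht, 1993).
\bibitem{AAPV} Y. Aharonov, J. Anandan, S. Popescu, and L. Vaidman, Phys. Rev. Lett. \textbf{64}, 2965 (1990).
\bibitem{Berry} M. V. Berry, \emph{Faster than Fourier}, in \emph{Quantum Coherence and Reality} (World Scientific, Singapore, 1994).
\bibitem{UW} W. G. Unruh and R. M. Wald, Phys. Rev. D \textbf{29}, 1047 (1984).
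\bibitem{Keyl} M. Keyl, \emph{Quantum fields on timelike curves}, arXiv:math-ph/0012024.
\bibitem{Borchers} H. J. Borchers, Nuovo Cimento \textbf{19}, 787 (1961).
\bibitem{SW} A. Strohmaier and E. Witten, \emph{Analytic states in quantum field theory on curved spacetimes}, arXiv:2302.02709.
\bibitem{PCT} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That} (Benjamin, New York, 1964).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).

\end{thebibliography}

\end{document}
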